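\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\usp}{\mathfrak{usp}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

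\title{Symmetry classes of fermions by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heinzner, Huckleberry and Zirnbauer proved that the symmetry classes of
quadratic fermion Hamiltonians are the classical irreducible symmetric
spaces of compact type. We give a short proof of both directions of
this theorem, in its original Nambu space setting.

A symmetry class is determined by two nested real algebras. The smaller
one is $\RR$, $\CC$ or $\HH$, and the larger one either equals it or has
twice its dimension. This leaves ten possibilities. Conversely, a single
construction, based on the regular representation, realizes all ten.
The proof uses no normal form for time reversal, no Clifford modules,
and neither Cartan's nor Wall's classification.

\medskip\noindent\textsf{Keywords}: disordered fermions, tenfold way;
real representations, symmetric spaces
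\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

Dyson \cite{dyson} showed in 1962 that the Hamiltonians commuting with a
group of unitary and antiunitary operators decompose into blocks of
real, complex or quaternionic Hermitian matrices. Seven more kinds of
block were found in the 1990s, in work on chiral Dirac operators
\cite{verb} and on superconductors \cite{az}. Altland and Zirnbauer
matched the ten kinds with the ten infinite families of compact
symmetric spaces, and Heinzner, Huckleberry and Zirnbauer \cite{hhz}
turned this correspondence into a theorem. Our purpose is to simplify
its proof. We first recall the model of \cite{hhz}.

Let $V$ be a Hermitian vector space and $W=V\oplus V^*$ its Nambu space,
with the induced Hermitian product. Let $C$ be the antiunitary
involution of $W$ that sends $v\in V$ to $\langle v,\cdot\rangle$. The
anticommutation relations are expressed by the symmetric bilinear form
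$b(w,w')=\langle Cw,w'\rangle$. In \cite{hhz} the classification is made
after truncation to finite dimension, so we take $\dim V<\infty$.

A compact group $G$ acts on $W$ by unitary and antiunitary operators
commuting with $C$. Each element either preserves $V$ and $V^*$, or
exchanges them, in which case it is called \emph{mixing}. The unitary
elements form the subgroup $G_1$, and the nonmixing unitary ones form
$G_0$. The group $G$ is generated by $G_0$ and at most two antiunitary
\emph{time reversals} with square $\pm1$. If there are two, they are a
mixing $T$ and a nonmixing $T_1$ with $TT_1=\pm T_1T$. For a
$G_0$-isotypic component $V_\lambda\neq0$ of $V$, the $G$-translates of
$V_\lambda\oplus V_\lambda^*$ span the \emph{block} $B_\lambda$. This is
again a Nambu space with symmetry group $G$, and we say that $W$ is a
block if $W=B_\lambda$ for some $\lambda$.

A \emph{good Hamiltonian} is a Hermitian operator on $W$ which is skew
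for $b$ and commutes with $G$. Let $\fg$ be the Lie algebra of
antihermitian, $b$-skew operators commuting with $G_1$. If $G\neq G_1$,
conjugation by any antiunitary element of $G$ gives one and the same
involution $\theta$ of $\fg$. Write $\fg=\fk\oplus\fp$ for its
eigenspaces with eigenvalues $+1$ and $-1$. Antiunitary operators
anticommute with $\ii$, so the good Hamiltonians form the space $\ii\fp$.
We call $\fg/\fk$ the (infinitesimal) \emph{symmetric space of $W$}. If
$G=G_1$, the good Hamiltonians form $\ii\fg$, and the symmetric space is
$\fg$ itself, viewed as $(\fg\oplus\fg)/\fg$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l|l}
\text{family}&\cA&\theta(x)&\fg/\fk\\ \hline
\mathrm{BDI}&\Mat_{p+q}(\RR)&sxs&\so_{p+q}/(\so_p\oplus\so_q)\\
\mathrm{AIII}&\Mat_{p+q}(\CC)&sxs&\fu_{p+q}/(\fu_p\oplus\fu_q)\\
\mathrm{CII}&\Mat_{p+q}(\HH)&sxs&
 \usp_{2p+2q}/(\usp_{2p}\oplus\usp_{2q})\\ \hline
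\mathrm{BD}&\Mat_n(\RR)\oplus\Mat_n(\RR)&(x_2,x_1)&
 (\so_n\oplus\so_n)/\so_n\\
\mathrm{A}&\Mat_n(\CC)\oplus\Mat_n(\CC)&(x_2,x_1)&
 (\fu_n\oplus\fu_n)/\fu_n\\
\mathrm{C}&\Mat_n(\HH)\oplus\Mat_n(\HH)&(x_2,x_1)&
 (\usp_{2n}\oplus\usp_{2n})/\usp_{2n}\\ \hline
\mathrm{AI}&\Mat_n(\CC)&\bar x&\fu_n/\so_n\\
\mathrm{CI}&\Mat_n(\HH)&\qi x\qi^{-1}&\usp_{2n}/\fu_n\\
\mathrm{DIII}&\Mat_{2n}(\RR)&\omega x\omega^{-1}&\so_{2n}/\fu_n\\
\mathrm{AII}&\Mat_{2n}(\CC)&\omega\bar x\omega^{-1}&\fu_{2n}/\usp_{2n}
\end{array}
\]
\caption{The classical symmetric spaces. Here
$\fg=\{x\in\cA:x^*=-x\}$, $s=\mathrm{diag}(1_p,-1_q)$, and $\omega$ is
block diagonal with $n$ blocks
$\bigl(\protect\begin{smallmatrix}0&1\\-1&0\protect\end{smallmatrix}\bigr)$.}
\label{table}
\end{table}

The \emph{classical irreducible symmetric spaces of compact type} are
the members of the ten families in Table~\ref{table}; see
\cite[Ch.~X]{helgason}. Two conventions go with this name, here as in
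\cite{hhz}. First, the center of $\fu_n$ is discarded by passing to
trace-free matrices. Second, the degenerate members of the families are
admitted. These are points, circles, and the spaces $\so_4$ and
$\so_4/(\so_2\oplus\so_2)$, each of which is locally a product of two
spheres.

\begin{thm}\label{main}
Let $W$ be a Nambu space with symmetry group $G$.
\begin{enumerate}
\item[(i)] The symmetric space of $W$ is a product of classical
irreducible symmetric spaces of compact type.
\item[(ii)] If $W$ is a block, there is only one factor, except that in
the presence of two time reversals there may be two isomorphic factors.
\item[(iii)] Every classical irreducible symmetric space of compact type
is the symmetric space of some block.
\end{enumerate}
\end{thm}

This is Theorem 1.1 of \cite{hhz} with the number of factors made
explicit. The doubled spaces in (ii) are not mentioned in that
statement, but they do appear in \cite[Sect.~5]{hhz}. Irreducibility is
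meant factor by factor, as in \cite[Thm.~3.1]{zirn}.

The original proof transfers $b$, $C$ and the time reversals to
multiplicity spaces, adjusts their phases, and then runs through the
possible signs and mixing properties. The shortest later proof known to
us is that of Freed and Moore \cite[Sect.~4]{fm}. They work on the real
space of Majorana operators, where $\fg$ and $\fk$ are commutants and
hence classical Lie algebras by Schur's lemma. We take over this
starting point. Their argument identifies the two Lie algebras
separately, so that the list of pairs comes from Cartan's
classification, and their statement does not concern the factors of a
block. For the converse they refer to Pin groups and the construction in
\cite[\S24]{milnor}. Another route to the number ten goes through Wall's
classification of real division superalgebras \cite{wall}; see
\cite{baez,gm,stehouwer,rt}.

The proof below needs none of these inputs. The classification theorems
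are replaced by the equation $m^2d=2d'$ with $d,d'\in\{1,2,4\}$. The
family-by-family construction of examples is replaced by one
construction, in which the algebra $\cA$ of Table~\ref{table} acts on
itself. The ingredients are old. The description of classical spaces by
algebras with involution is due to Weil \cite{weil}. The pairs
$F\subset D$ of Sect.~\ref{sect:class} are Wall's superalgebras in
another guise, and a doubling of dimensions is already used in Dyson's
analysis of corepresentations, as reviewed in \cite[Sect.~3]{gm}. Our
contribution is to show that the dimension count and the regular
representation suffice for the whole of Theorem~\ref{main}.

Sect.~\ref{sect:fermions} attaches a real algebra with involution to the
model, and Sect.~\ref{sect:red} splits it into summands. These are
identified in Sect.~\ref{sect:class}, which proves (i) and (ii).
Sect.~\ref{sect:real} proves (iii) and ends with some physical examples.

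\section{Fermions with symmetries}\label{sect:fermions}

We begin by restating the problem over the real numbers. From here on,
algebras, dimensions, $\Hom$ and $\End$ are real unless stated
otherwise. Isomorphisms of algebras are required to respect the adjoint
$x\mapsto x^*$, and $x$ is called \emph{skew} if $x^*=-x$.

\subsection{The Majorana space}\label{sect:majorana}

Let $M=\{v+Cv:v\in V\}$ be the fixed space of $C$, so that
$W=M\oplus\ii M$. On $M$ the symmetric form $b$ and the Hermitian product
coincide. They are therefore real and make $M$ a Euclidean space. Since
$G$ commutes with $C$, it acts on $M$ by orthogonal maps. Put
\[
 \cA=\End_{G_1}(M)\;,\qquad \theta(x)=txt^{-1}\;,
\]
where $t$ is any element of $G\setminus G_1$, if there is one. The
algebra $\cA$ is closed under adjoints. As $G_1$ has index two, $\theta$
is an involutive automorphism of $\cA$ which does not depend on $t$.

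\begin{prop}\label{real}
Restriction to $M$ identifies $\fg$, with its involution, with the Lie
algebra of skew elements of $\cA$.
\end{prop}
\begin{proof}
An orthonormal basis of $M$ is a complex basis of $W$, orthonormal for
both forms. In this basis $X$ is antihermitian and $b$-skew if and only
if $\bar X^{\mathrm t}=-X=X^{\mathrm t}$, that is, if and only if $X$ is
real and skew. For $g\in G$ the operator $gXg^{-1}$ is complex linear,
so it is determined by its restriction to $M$.
\end{proof}

It is thus enough to compare the pair $(\cA,\theta)$ with
Table~\ref{table}.

\begin{rem}
The passage to time evolutions is standard. Let $\mathsf G=\exp\fg$ and
let $\mathsf K$ be the subgroup fixed by $\theta$. Every point of the
compact connected space $\mathsf G/\mathsf K$ lies on a geodesic through
the base point, so $\mathsf G=\exp(\fp)\,\mathsf K$. Hence the Cartan
embedding $g\mathsf K\mapsto g\theta(g)^{-1}$ has image $\exp\fp$, the
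set of time evolutions generated by good Hamiltonians.
\end{rem}

\subsection{A scalar product}\label{sect:product}

By a \emph{matrix algebra} we mean $\Mat_m(\KK)$ with $\KK=\RR$, $\CC$ or
$\HH$, the adjoint being the conjugate transpose. On a direct sum of
matrix algebras, let $L(a)$ denote left multiplication by $a$, and set
\begin{equation}\label{product}
 (x,y)=\mathrm{Tr}\,L(x^*y)\;.
\end{equation}
On each summand this is a positive multiple of
$\mathrm{Re}\,\mathrm{tr}(x^*y)$. So it is a Euclidean scalar product,
and left or right multiplication by $a^*$ is adjoint to that by $a$. By
its definition it is invariant under automorphisms. An involutive
automorphism is therefore the orthogonal reflection in its fixed algebra.
In particular, \emph{an involutive automorphism is determined by its
fixed algebra}.

\section{Reduction to a single sector}\label{sect:red}

\subsection{Commutants}

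The only representation theory we need is the following form of the
theorems of Schur and Frobenius. We include the usual proof.

\begin{lem}\label{schur}
Let a group $\Gamma$ act orthogonally on a Euclidean space $E$. Then $E$
is isometrically isomorphic to an orthogonal sum
$\bigoplus_\alpha R_\alpha^{n_\alpha}$, with the $R_\alpha$ irreducible
and pairwise nonisomorphic. Each $\KK_\alpha=\End_\Gamma(R_\alpha)$ is
isomorphic to $\RR$, $\CC$ or $\HH$, and
$\End_\Gamma(E)\cong\bigoplus_\alpha\Mat_{n_\alpha}(\KK_\alpha)$.
\end{lem}
\begin{proof}
Taking orthogonal complements splits $E$ into irreducibles. A symmetric
equivariant endomorphism of an irreducible is a real scalar, because its
eigenspaces are invariant. Applied to $f^*f$, this shows that a nonzero
equivariant map $f$ between irreducibles is a multiple of an isometric
isomorphism. This gives both decompositions.

For the same reason $\KK_\alpha=\RR\oplus I$, where $I$ is the space of
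skew elements, and $-\frac12(xy+yx)$ is a real scalar product on $I$.
Orthonormal elements of $I$ anticommute and have square $-1$. If
$\dim I\le1$, we obtain $\RR$ or $\CC$. Otherwise take any orthonormal
pair $\qi,\qj\in I$. With $\qk=\qi\qj$ it forms an orthonormal triple in
$I$. An element of $I$ orthogonal to this triple both commutes and
anticommutes with $\qi\qj$, so it is zero. Thus $\KK_\alpha\cong\HH$.
\end{proof}

\subsection{Sectors}\label{sect:sectors}

Define the character $\chi:G\to\{\pm1\}$ by $\ker\chi=G_1$. For a real
representation $R$ of $G$ and a character $\eta:G\to\{\pm1\}$, let
$R^\eta$ be the space $R$ with $g$ acting as $\eta(g)g$. The
\emph{sector} of an irreducible $R\subset M$ is the sum of all
$G$-subrepresentations of $M$ isomorphic to $R$ or to $R^\chi$. The space
$M$ is the orthogonal sum of its sectors.

If $G=G_1$, the sectors are the isotypic components. By
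Lemma~\ref{schur} each of them contributes one summand $\so_n$, $\fu_n$
or $\usp_{2n}$ to $\fg$, that is, one factor from the family BD, A or C.
This proves Theorem~\ref{main}(i) in the absence of time reversal.

Suppose now that $G\ne G_1$. For representations $R$ and $R'$ of $G$,
the map $x\mapsto txt^{-1}$ is an involution of $\Hom_{G_1}(R,R')$. Its
eigenspace decomposition reads
\begin{equation}\label{split}
 \Hom_{G_1}(R,R')=\Hom_G(R,R')\oplus\Hom_G(R^\chi,R')\;.
\end{equation}
Hence there are no nonzero $G_1$-equivariant maps between different
sectors, and $(\cA,\theta)$ is the direct sum of the corresponding pairs
for the sectors.

\section{Classification}\label{sect:class}

Part (i) of Theorem~\ref{main} has been reduced to the following
statement.

\begin{prop}\label{sector}
If $G\neq G_1$ and $M$ is the sector of an irreducible representation
$R$, then $(\cA,\theta)$ is isomorphic to one of the pairs in
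Table~\ref{table}.
\end{prop}

The proof occupies the next two subsections. It compares the algebras
\[
 F=\End_G(R)\;\subset\;D=\End_{G_1}(R)\;.
\]
By Lemma~\ref{schur}, $F$ is $\RR$, $\CC$ or $\HH$, and $D$ is a direct
sum of matrix algebras.

\subsection{The case where $R^\chi\not\cong R$}

Here $D=F$ by \eqref{split}. Write $M=R^p\oplus(R^\chi)^q$. As a
representation of $G_1$ this is $R^{p+q}$, so $\cA=\Mat_{p+q}(F)$. The
element $t$ acts as $t|_R$ on the first $p$ summands and as $-t|_R$ on
the others. Since $t|_R$ commutes with $F$, we have $\theta(x)=sxs$.
These are the families BDI, AIII and CII.

\subsection{The case where $R^\chi\cong R$}

Now $M=R^n$ and $\cA=\Mat_n(D)$. The involution $\theta$ acts entry by
entry, through an involutive automorphism of $D$ with fixed algebra $F$.
Each of the last seven rows of Table~\ref{table} arises in the same
entrywise way from its member with $n=1$. By Sect.~\ref{sect:product} it
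therefore suffices to identify the inclusion $F\subset D$ with that of
the fixed algebra in one of these seven members. From \eqref{split} we
have
\begin{equation}\label{count}
 \dim D=2\dim F\;.
\end{equation}

The projection of $F$ to any simple summand of $D$ is a unital
homomorphism, and it is injective because $F$ is a division algebra. If
$D$ has more than one summand, then by \eqref{count} it has exactly two,
and both projections are isomorphisms. Thus $D=F\oplus F$ with $F$ as
the diagonal. These are the families BD, A and C.

Otherwise $D=\Mat_m(\KK)$, and \eqref{count} becomes
$m^2\dim\KK=2\dim F\in\{2,4,8\}$. There are four solutions.
\begin{enumerate}
\item $F\cong\RR$, $D=\CC$. This is AI.
\item $F\cong\CC$, $D=\HH$. As in the proof of Lemma~\ref{schur}, we may
take the imaginary unit of $F$ as the quaternion $\qi$. Then
$F=\RR\oplus\RR\qi$, and this is CI.
\item $F\cong\CC$, $D=\Mat_2(\RR)$. The skew elements of $D$ are the
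multiples of $\omega$. So $F=\RR\oplus\RR\omega$, and this is DIII.
\item $F\cong\HH$, $D=\Mat_2(\CC)$. The three imaginary units of $F$ are
skew, and they are trace-free because they are commutators. So
$F=\RR\oplus\su_2$, which is the fixed algebra of
$x\mapsto\omega\bar x\omega^{-1}$. This is AII.
\end{enumerate}
This proves Prop.~\ref{sector}. \qed

\subsection{The sectors of a block}

We have seen that each sector contributes one factor. For
Theorem~\ref{main}(ii) it remains to count sectors.

Let $\mu(g)=-1$ if $g$ is mixing and $\mu(g)=1$ otherwise. Then
$(\chi,\mu)$ embeds $G/G_0$ in $\{\pm1\}^2$, so every character of
$G/G_0$ is one of $1,\chi,\mu,\chi\mu$. Let $J$ act as $\ii$ on $V$ and
as $-\ii$ on $V^*$. It commutes with $C$, so it restricts to an
orthogonal complex structure on $M$, and
\begin{equation}\label{J}
 gJ=\chi(g)\mu(g)\,Jg\qquad(g\in G)\;.
\end{equation}
Thus $JR\cong R^{\chi\mu}$ for every subrepresentation $R\subset M$, and
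$J$ permutes the sectors.

\begin{prop}\label{block}
If $W$ is a block and $N$ is a sector of $M$, then $M=N+JN$.
\end{prop}
\begin{proof}
Let $W=B_\lambda$. A complex irreducible representation of $G_0$ equals
$S+\ii S$ for any real irreducible subrepresentation $S$. Hence
$\{v+Cv:v\in V_\lambda\}$ is a sum of copies of one real irreducible
$G_0$-representation $S$. Its $G$-translates span $M$, so it projects
nontrivially to every irreducible $G$-subrepresentation of $M$. Each of
these therefore contains a copy of $S$.

Consequently $\Hom_{G_0}(R,R')\ne0$ for all $G$-irreducible $R\subset N$
and $R'\subset M$. Conjugation makes $G/G_0$ act on this space by
commuting involutions. A common eigenvector is an isomorphism
$R^\eta\to R'$ with $\eta\in\{1,\chi,\mu,\chi\mu\}$. So $R'$ lies in $N$
or in $JN$.
\end{proof}

With at most one time reversal we have $\mu=1$ or $\mu=\chi$, and so
$M=N=JN$. With two, it is also possible that $M=N\oplus JN$. In that case
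conjugation by $J$ preserves $\cA$ and commutes with $\theta$, by
\eqref{J}, and it exchanges the two summands. The two factors are then
isomorphic, which proves Theorem~\ref{main}(ii).

\section{Realizations}\label{sect:real}

To construct examples we identify $V$, as a real vector space, with $M$
by $v\mapsto v+Cv$. A unitary or antiunitary operator $u$ on $V$ is
extended to $W$ by letting it act as $CuC$ on $V^*$. The extension is
nonmixing and commutes with $C$. The operator $Cu$ is mixing, and it is
antiunitary exactly when $u$ is unitary. Since $C$ is the identity on
$M$, both $u$ and $Cu$ act on $M=V$ as $u$.

\subsection{The regular representation}

The next statement is part (iii) of Theorem~\ref{main}, and completes its
proof.

\begin{prop}\label{converse}
Every pair $(\cA,\theta)$ in Table~\ref{table} is the pair attached to
some block.
\end{prop}
\begin{proof}
Let $V=\cA\otimes_\RR\CC$, with the Hermitian extension of
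\eqref{product}. Extend $\theta$ complex linearly to $V$, and let
$\kappa$ be complex conjugation in the second factor. Let $G_0$ be the
compact group of unitary operators
\[
 x\mapsto z\,xu\qquad(z\in\CC,\ |z|=1;\ \ u\in\cA,\ u^*u=1)\;,
\]
and put
\[
 T=C\theta\;,\qquad T_1=\kappa\theta\;.
\]
These are commuting antiunitary involutions of $W$ which commute with $C$
and normalize $G_0$. The first is mixing and the second is not. So the
group $G$ generated by $G_0$, $T$ and $T_1$ satisfies the requirements of
Sect.~\ref{sect:intro}. On $M=V$ the group $G_1$ is generated by $G_0$
and $\kappa$, while $T$ acts as $\theta$.

Let $X\in\End_{G_1}(M)$. It commutes with the scalars $z$ and with
$\kappa$, so it is the complexification of a real linear map of $\cA$.
It also satisfies $X(u)=X(1)u$ for every unitary $u\in\cA$. These
elements span $\cA$, since a matrix whose only nonzero entry has modulus
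one is half the difference of two unitary monomial matrices. Hence
$X=L(X(1))$. Conversely, every $L(a)$ commutes with $G_1$. As
$L(a)^*=L(a^*)$ and $TL(a)T^{-1}=L(\theta(a))$, the map $L$ is an
isomorphism from $(\cA,\theta)$ to the pair attached to $W$.

Finally, let $V_\lambda\ne0$ be a $G_0$-isotypic component. It is
preserved by $L(\cA)$, and $G$ normalizes $L(\cA)$. So the span
$B_\lambda\cap M$ of its $G$-translates in $M$ is invariant under both
$G$ and $L(\cA)$. The orthogonal projection onto this span is then $L(e)$
for a central idempotent $e\neq0$ with $\theta(e)=e$. In
Table~\ref{table} the simple summands of $\cA$ are permuted transitively
by $\theta$. Thus $e=1$ and $W=B_\lambda$.
\end{proof}

\begin{rem}
The same method shows which pairs come from blocks with exactly one time
reversal; compare \cite[Sect.~4]{hhz}. For such a block $G_1=G_0$, so by
\eqref{J} the algebra $\cA$ contains a skew element $J$ with $J^2=-1$ and
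$\theta(J)=\pm J$. In the rows over $\CC$ or $\HH$ the scalar matrix
$\qi$ is such an element, and in DIII so is $\omega$. In BD one exists if
and only if $n$ is even. In BDI one exists if and only if $p$ and $q$ are
both even or $p=q$.

Conversely, with $J$ so chosen, take $V=\cA$ with complex structure
$L(J)$, and let $G_0$ consist of the right multiplications by unitary
elements. Take $\theta$ as time reversal if $\theta(J)=-J$, and $C\theta$
if $\theta(J)=J$. The commutant is $L(\cA)$ as before. In each simple
summand of $\cA$ the centralizer of $J$ is a complex matrix algebra, so
that summand is $G_0$-isotypic. Hence $W$ is a block.
\end{rem}

\begin{ex}
The exception in Theorem~\ref{main}(ii) cannot be dropped. Take
$V=\CC^{p+q}$ with complex conjugation $\kappa$, and let $G_0=\{1\}$,
$T=Cs$ and $T_1=\kappa s$. Then $W$ is a block, and $G_1$ acts on $M=V$
as $\{1,\kappa\}$. So $\cA=\End(\RR^{p+q})\oplus\End(\ii\RR^{p+q})$, with
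$\theta(x)=sxs$ on each summand. This gives two copies of BDI.
\end{ex}

\subsection{Electrons with time-reversal symmetry}

The four solutions of \eqref{count} with $D$ simple are all familiar from
metals and superconductors. Identify the spinor space $\CC^2$ with $\HH$,
so that $V=\HH^N$. The charge group $\mathrm U_1$ acts by left
multiplication with $\mathrm e^{\qi\varphi}$, time reversal by left
multiplication with $\qj$, and the spin group $\mathrm{SU}_2$ by right
multiplication with unit quaternions. The class is read off from the two
commutants on a single irreducible subspace $R\subset\HH$:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c|l}
\text{symmetries besides time reversal}&R&F&D&\text{family}\\ \hline
\text{charge and spin}&\HH&\RR&\CC&\mathrm{AI}\\
\text{spin}&\HH&\CC&\HH&\mathrm{CI}\\
\text{none}&\RR\oplus\RR\qj&\CC&\Mat_2(\RR)&\mathrm{DIII}\\
\text{charge}&\HH&\HH&\Mat_2(\CC)&\mathrm{AII}
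\end{array}
\]
These assignments agree with those of \cite[Sect.~6.1]{hhz}.

\end{document}
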